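\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}
\newtheorem{exa}[fed]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PD}{P_{D,\cS}}

\begin{document}

\title{Weighted projections and the block structure of Riesz frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS$ be a closed subspace of a separable Hilbert space with a fixed
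orthonormal basis, and suppose that the diagonally weighted projections
onto $\cS$ have norms at most $K$, where $K\ge1$. We prove that $\cS$ is a
direct sum of subspaces supported on disjoint sets of at most $K^2$
coordinates. The bound $K^2$ is sharp, and we determine the cases of
equality. This is used to strengthen a theorem of Antezana, Corach, Ruiz
and Stojanoff, and to show that a Riesz frame with bounds $a,b$ is
isomorphic to an orthogonal sum of frames with at most $b/a$ vectors each.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} weighted projection, compatibility, angles,
Riesz frames, matroids, beta invariant.

\noindent{\bf AMS classification:} Primary 47A30, 42C15; Secondary 05B35, 15A60.

\section{Introduction}

The solution of a weighted least squares problem with a full column rank
matrix $A$ and a positive definite diagonal weight $D$ is governed by the
projection $\PD=A(A^*DA)^{-1}A^*D$ onto $\cS=R(A)$. In interior point
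methods the weights degenerate, and one needs bounds which do not depend
on $D$. Stewart \cite{St} showed that $\sup_D\|\PD\|$ is finite, and
O'Leary \cite{OL} completed its computation. Ben-Tal and Teboulle
\cite{BT} wrote $\PD$ as a convex combination of projections along
coordinate subspaces, and Bobrovnikova and Vavasis \cite{BV} proved
finiteness for complex weights in a sector. The survey \cite{ENV}
describes the role of this supremum, often denoted by $\bar\chi$, in
linear programming.

Antezana, Corach, Ruiz and Stojanoff \cite{ACRS} took the problem to a
Hilbert space $\cH$ with an orthonormal basis $\cB=\{e_j\}_{j\in\N}$.
Let $\cH_J$ be the closed span of $\{e_j:j\in J\}$, and let $\cD^+$ be the
set of positive invertible diagonal operators. Their main theorem states
that every nonzero closed subspace $\cS$ satisfies
\begin{equation}\label{source}
\sup_{D\in\cD^+}\|\PD\|=K(\cS):=\Big(\inf_{J}s[\cS,\cH_J]\Big)^{-1},
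\end{equation}
where $s[\cdot,\cdot]$ is the sine of the Friedrichs angle. They call
$\cS$ \emph{$\cB$-compatible} if this quantity is finite. They also show
that the finitely supported vectors of such a subspace are dense in it,
and that a frame is a Riesz frame exactly when the nullspace of its
synthesis operator is compatible (see also \cite{ACRS2}).

These results do not say what the compatible subspaces look like. The
most precise information we know of is due to Casazza
\cite[Theorem 2.4 and Corollary 2.5]{Ca}. Up to isomorphism, a Riesz frame
consists of an orthonormal basis and finitely many disjointly supported
sequences, whose terms have supports of bounded size. This description
allows the supports of different sequences to overlap in infinite chains.
We show that such chains never occur: the whole subspace splits into
finite blocks, and $K(\cS)^2$ is the optimal bound for their size.

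The main step, carried out in section 3, is an inequality for matrices.
If $\cS\subseteq\C^n$ does not split along any nontrivial partition of the
coordinates, then
\begin{equation}\label{intro}
K(\cS)\ge\sqrt n .
\end{equation}
To prove it, we apply the signed hypercube matrix and the dimension count
of Huang's proof of the sensitivity conjecture \cite{Hu} (see also
\cite{ABKRT}) to the family of subspaces $\cS\cap\cH_J$. The count
succeeds because the alternating sum of their dimensions is, up to sign,
Crapo's beta invariant \cite{Cr}.

Several finite dimensional results are related to \eqref{intro}. Lemos
and Oxley \cite{LO} bound the size of a connected matroid in terms of its
largest circuit and cocircuit. From their theorem one can deduce a lower
bound of order $n^{1/4}$, and we use an argument of this kind in
Proposition \ref{testing}. Dadush, Eisenbrand, Pinchasi, Rothvoss and
Singer \cite{DEPRS} bound the number of non-collinear columns of a matrix
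in terms of a related condition number, but their bound depends on the
rank. The closest work is that of Nesterenko \cite{Ne}, who uses
series-parallel graphs to construct subspaces with $K(\cS)=\sqrt n$. His
motivation is a conjecture of Goreinov, Tyrtyshnikov and Zamarashkin
\cite{GTZ} on the best conditioned maximal square submatrix of a real
isometry. Inequality \eqref{intro} concerns the worst conditioned
invertible one, and does not settle that conjecture. We prove that
Nesterenko's subspaces are its only cases of equality.

In section 4 we pass to infinite dimensional spaces, and section 5 deals
with frames. Call \emph{blocks} of $\cS$ the classes of the finest
partition of $\N$ for which the orthogonal projection onto $\cS$ is block
diagonal, and write $K=K(\cS)$. Our results can be summarized as follows.
\begin{enumerate}
\item If $\cS$ is $\cB$-compatible, each block has at most $K^2$ elements.
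Equality is possible for every block size, and the extremal blocks are
classified.
\item $\cS$ is $\cB$-compatible as soon as the rows and columns of the
matrices $\PD$, $D\in\cD^+$, are uniformly bounded in $\ell^2$.
\item If $\cS$ is $\cB$-compatible, the projections with complex weights
in a fixed sector are bounded on every $\ell^p$, $1\le p\le\infty$, by a
constant depending only on $K$ and the sector. Moreover, the convex hull
theorem of Ben-Tal and Teboulle holds with closure in the operator norm.
\item A Riesz frame with bounds $a,b$ is isomorphic to an orthogonal sum
of frames with at most $b/a$ vectors each, and $b/a$ is optimal.
\end{enumerate}

\section{Preliminaries}

Let $\cH$ be a complex Hilbert space with an orthonormal basis
$\cB=\{e_j\}_{j\in E}$, where $E$ is finite or $E=\N$. We write
$x_j=\langle x,e_j\rangle$. The range and the nullspace of an operator $X$
are $R(X)$ and $N(X)$, and $P_\cS$ is the orthogonal projection onto a
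closed subspace $\cS$. For $J\subseteq E$ we put
\[
J^c=E\setminus J,\qquad P_J=P_{\cH_J},\qquad \cS_J=\cS\cap\cH_J .
\]

\subsection{Angles and weighted projections}

The cosine of the Friedrichs angle between closed subspaces $\cM$ and $\cN$ is
$c[\cM,\cN]=\|P_\cN P_{\cM\ominus(\cM\cap\cN)}\|$, and its sine is
$s[\cM,\cN]=(1-c[\cM,\cN]^2)^{1/2}$. We define $K(\cS)$ as in
\eqref{source}; in \cite{ACRS} it is denoted by $K[\cS,\cD]$. Since
$c[\cM,\cN]=c[\cM^\perp,\cN^\perp]$ (see \cite{De}), we have
$K(\cS)=K(\cS^\perp)$.

By definition, $K(\cS)$ is the least $K\ge1$ such that
$\|x\|\le K\|P_{J^c}x\|$ for all $J$ and all $x\in\cS\ominus\cS_J$, and it
is infinite if there is no such $K$. Equivalently, it is the least $K\ge1$
such that
\begin{equation}\label{dist}
d(x,\cS_J)\le K\,\|P_{J^c}x\|\qquad(x\in\cS,\ J\subseteq E),
\end{equation}
where $d$ denotes distance. If $x\in\cS_F$, then
$P_{J^c}x=P_{(F\cap J)^c}x$. Applying \eqref{dist} to $F\cap J$ we obtain
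\begin{equation}\label{mono}
K(\cS_F)\le K(\cS)\qquad(F\subseteq E).
\end{equation}
For the same reason, $K(\cS_F)$ may be computed either in $\cH_F$ or in $\cH$.

For $\mu\ge0$, let $\cD_\mu$ be the set of bounded invertible diagonal
operators whose entries satisfy $|\mathrm{Im}\,z|\le\mu\,\mathrm{Re}\,z$.
Thus $\cD_0=\cD^+$. If $D\in\cD_\mu$, then
$\mathrm{Re}\,D\ge(1+\mu^2)^{-1/2}|D|$, so the compression of $D$ to $\cS$
is invertible. The operator
\[
\PD=(P_\cS D|_\cS)^{-1}P_\cS D
\]
is the projection onto $\cS$ with nullspace $D^{-1}(\cS^\perp)$. For
$D\in\cD^+$, the vector $\PD\,u$ minimizes $\|D^{1/2}(y-u)\|$ over
$y\in\cS$. Comparing ranges and nullspaces gives
\begin{equation}\label{dual}
1-\PD^*=P_{(D^*)^{-1},\,\cS^\perp}\qquad(D\in\cD_\mu).
\end{equation}

\begin{teo}[{\cite[Theorem 4.4]{ACRS}}]\label{acrs}
Equation \eqref{source} holds in $[1,\infty]$ for every closed subspace
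$\cS\neq\{0\}$.
\end{teo}

\subsection{Blocks, bases and matroids}

\begin{fed}\rm
The \emph{graph} of $\cS$ has vertex set $E$, and distinct $i,j$ are
adjacent if $\langle P_\cS e_i,e_j\rangle\ne0$. Its connected components
are the \emph{blocks} of $\cS$. We say that $\cS$ is \emph{irreducible} if
it has only one block.
\end{fed}

A set $Z$ is a union of blocks if and only if $P_Z$ commutes with $P_\cS$,
that is, if and only if $P_Z\cS\subseteq\cS$. If $I$ runs over the blocks,
then $\cS_I$ is irreducible in $\cH_I$, and
\begin{equation}\label{sum}
\cS=\bigoplus_I\cS_I,\qquad \PD=\bigoplus_IP_{D_I,\cS_I},\qquad
K(\cS)=\sup_IK(\cS_I),
\end{equation}
where $D_I=D|_{\cH_I}$. For the last identity, note that the squares of
both sides of \eqref{dist} are additive over the blocks.

\begin{fed}\rm
A set $B\subseteq E$ is a \emph{base} of $\cS$ if $P_B$ maps $\cS$
bijectively onto $\cH_B$. In this case $Q_B$ denotes the projection onto
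$\cS$ with nullspace $\cH_{B^c}$.
\end{fed}

In the notation of \cite{ACRS}, $Q_B=P_{P_B,\cS}$. If $B$ is a base of
$\cS$, then $B^c$ is a base of $\cS^\perp$. The norm of $Q_B$ is the best
constant in $\|x\|\le\|Q_B\|\,\|P_Bx\|$, $x\in\cS$. Hence $\|Q_B\|\le K(\cS)$.

For the rest of this section $E$ is finite. The function
\[
r(J)=\dim P_J\cS=\dim\cS-\dim\cS_{J^c}
\]
is the rank function of a matroid $M(\cS)$, namely the matroid of the rows
of any matrix with range $\cS$. We refer to \cite{Ox} for matroid theory.
The bases of $M(\cS)$ are the bases of $\cS$, and any two of them are
joined by a sequence of single exchanges. Its cocircuits and circuits are
the minimal supports of nonzero vectors of $\cS$ and $\cS^\perp$,
respectively. The equality $r(Z)+r(Z^c)=r(E)$ means that
$P_Z\cS\subseteq\cS$, so the connected components of $M(\cS)$ are the
blocks of $\cS$.

Let $x\in\cS$ and $J\subseteq E$. Choose a maximal independent set
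$C\subseteq J^c$ and a base $B\supseteq C$, and put $y=Q_BP_Cx$. Then
$x-y$ vanishes on $C$, and hence on $J^c$. Therefore $x-y\in\cS_J$ and
\begin{equation}\label{lift}
d(x,\cS_J)\le\|y\|\le\|Q_B\|\,\|P_Cx\|\le\|Q_B\|\,\|P_{J^c}x\| .
\end{equation}
This gives the known formula
\begin{equation}\label{max}
K(\cS)=\max\{\|Q_B\|:B\text{ is a base of }\cS\}\qquad(\cS\ne\{0\}).
\end{equation}

A \emph{series-parallel network} is a graph obtained from a cycle of
length two by repeatedly subdividing or doubling edges. We shall use the
following results.

\begin{teo}\label{matroids}
Let $M$ be a connected matroid with rank function $r$ on a finite set $E$,
$|E|\ge2$, and let
$\beta(M)=(-1)^{r(E)}\sum_{J\subseteq E}(-1)^{|J|}r(J)$.
\begin{enumerate}
\item {\rm(Crapo \cite{Cr})} $\beta(M)\ge1$.
\item {\rm(Brylawski \cite{Br})} $\beta(M)=1$ if and only if $M$ is the
cycle matroid of a series-parallel network.
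\item {\rm(Lemos and Oxley \cite{LO})} If all circuits of $M$ have at most
$c$ elements and all cocircuits have at most $c^*$ elements, then
$|E|\le cc^*/2$.
\end{enumerate}
\end{teo}

\begin{teo}[Ben-Tal and Teboulle \cite{BT}; see {\cite[Theorem 3.1]{ACRS}}]\label{bt}
Let $A$ be a matrix of full column rank with range $\cS$, and let $A_B$ be
the submatrix formed by the rows in $B$. For every $D\in\cD^+$,
\[
\det(A^*DA)\,\PD=\sum_{B\ \mathrm{base}}\det(D_B)\,|\det A_B|^2\,Q_B .
\]
\end{teo}

By the Cauchy--Binet formula, the coefficients on the right add up to
$\det(A^*DA)$. The next result is needed only in Corollary \ref{class} and
Remark \ref{fan}.

\begin{teo}[Nesterenko \cite{Ne}]\label{nest}
Let $G$ be an oriented series-parallel network with $n$ edges, and let
$\cF_G\subseteq\C^n$ be the row space of its incidence matrix. There is
$W_G\in\cD^+$, unique up to a positive factor, such that
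$\|Q_B\|=\sqrt n$ for every base $B$ of $W_G\cF_G$.
\end{teo}

\section{Irreducible subspaces in finite dimensional spaces}

In this section $\cH=\C^n$ and $E=\{1,\dots,n\}$. We prove \eqref{intro},
describe its cases of equality, and then estimate the projections with
complex weights.

\begin{teo}\label{finite}
If $\cS\subseteq\C^n$ is irreducible, then $K(\cS)\ge\sqrt n$.
\end{teo}

\begin{proof}
We may assume that $n\ge2$. Consider the orthogonal sums
\[
\cV=\bigoplus_{J\subseteq E}\cS_J\ \subseteq\ \cW=\bigoplus_{J\subseteq E}\cS ,
\]
whose elements we write as $\xi=(\xi^J)_{J\subseteq E}$. Put
$\epsilon(i,J)=(-1)^{|\{l\in J:\,l<i\}|}$ and define operators on $\cW$ by
\[
(\gamma_i\xi)^J=\epsilon(i,J)\,\xi^{J\triangle\{i\}},\qquad
\Gamma=\gamma_1+\dots+\gamma_n .
\]
Thus $\Gamma$ is Huang's matrix \cite{Hu} tensored with the identity of
$\cS$. Since $\epsilon(i,J\triangle\{i\})=\epsilon(i,J)$, each $\gamma_i$
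is a selfadjoint unitary. For $i<l$ we have
$\epsilon(l,J\triangle\{i\})=-\epsilon(l,J)$ and
$\epsilon(i,J\triangle\{l\})=\epsilon(i,J)$, so
$\gamma_i\gamma_l=-\gamma_l\gamma_i$. Hence $\Gamma^2=n$, and
\begin{equation}\label{norm}
\|\Gamma\xi\|^2=n\|\xi\|^2\qquad(\xi\in\cW).
\end{equation}

Let $\xi\in\cV$ and $\eta=\Gamma\xi$. If $j\notin J$ and $i\ne j$, then
$j\notin J\triangle\{i\}$, so the $j$-th coordinate of
$\xi^{J\triangle\{i\}}$ is zero. Therefore
\begin{equation}\label{coord}
\eta^J_j=\epsilon(j,J)\,\xi^{J\cup\{j\}}_j\qquad(j\notin J),
\end{equation}
and consequently
\begin{equation}\label{outside}
\sum_J\|P_{J^c}\eta^J\|^2=\sum_J\sum_{j\notin J}|\xi_j^{J\cup\{j\}}|^2
=\sum_{F\subseteq E}\sum_{j\in F}|\xi^F_j|^2=\|\xi\|^2 .
\end{equation}

Write $\cV=\cV_0\oplus\cV_1$ according to the parity of $|J|$. Since
$\dim\cS_J=r(E)-r(J^c)$,
\[
\dim\cV_0-\dim\cV_1=-\sum_J(-1)^{|J|}r(J^c)=\pm\beta(M(\cS)).
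\]
The operator $P_\cV\Gamma$ maps $\cV_0$ into $\cV_1$ and $\cV_1$ into
$\cV_0$. Restricting it to the larger of these spaces, we see that
$\cN=\{\xi\in\cV:\Gamma\xi\perp\cV\}$ satisfies
\begin{equation}\label{index}
\dim\cN\ge\beta(M(\cS))\ge1,
\end{equation}
where the last inequality is item 1 of Theorem \ref{matroids}.

Take $0\ne\xi\in\cN$ and $\eta=\Gamma\xi$. Then
$\eta^J\in\cS\ominus\cS_J$ for every $J$. By \eqref{norm}, \eqref{dist}
and \eqref{outside},
\begin{equation}\label{chain}
n\|\xi\|^2=\sum_J\|\eta^J\|^2\le K(\cS)^2\sum_J\|P_{J^c}\eta^J\|^2
=K(\cS)^2\|\xi\|^2 ,
\end{equation}
and the result follows.
\end{proof}

\begin{exa}\label{sharp}
Equality is attained in every dimension $1\le k\le n-1$. We check this
directly on a particular case of the construction in \cite{Ne}. Let
$m=n-k$, $t=((n-1)/(km))^{1/2}$ and
\[
\cS=\{x\in\C^n:\ x_{k+1}=\dots=x_n=t(x_1+\dots+x_k)\}.
\]
The sets $\{i,k+1,\dots,n\}$, $i\le k$, are minimal supports, so each lies
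in a block. Hence $\cS$ is irreducible. Up to permutations preserving
$\cS$, the bases are $\{1,\dots,k\}$ and $\{1,\dots,k-1,n\}$. For the
first one,
$\|P_{B^c}x\|^2\le mt^2k\|P_Bx\|^2=(n-1)\|P_Bx\|^2$. For the second one,
the Cauchy--Schwarz inequality gives
\[
|x_k|^2=\Big|\frac{x_n}{t}-\sum_{i<k}x_i\Big|^2\le
\Big(\frac1{kt^2}+\frac{k-1}{n-1}\Big)
\Big(k|x_n|^2+(n-1)\sum_{i<k}|x_i|^2\Big),
\]
and the first factor equals $1$. Adding $(m-1)|x_n|^2$, we get again
$\|P_{B^c}x\|^2\le(n-1)\|P_Bx\|^2$. By \eqref{max} and Theorem
\ref{finite}, $K(\cS)=\sqrt n$.
\end{exa}

In order to find all the cases of equality, we first study the extremal
vectors of \eqref{dist}.

\begin{lem}\label{support}
Let $n\ge2$, let $\cS\subseteq\C^n$ be irreducible and put $K=K(\cS)$. If
$0\ne x\in\cS\ominus\cS_J$ and $\|x\|=K\|P_{J^c}x\|$, then $J^c$ is a base
of $\cS$ and no coordinate of $x$ vanishes.
\end{lem}

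\begin{proof}
Suppose first that $B=J^c$ is a base. The quadratic form
$K^2\|P_By\|^2-\|y\|^2$ is nonnegative on $\cS$ and vanishes at $x$. Hence
\[
w=K^2P_Bx-x=(K^2-1)P_Bx-P_Jx\in\cS^\perp .
\]
As $K>1$ by Theorem \ref{finite}, $w$ and $x$ have the same support $Z$.
From $\|P_Jx\|^2=(K^2-1)\|P_Bx\|^2$ we get $\|w\|=K\|P_Jw\|$.

Let $i\in B$ and $j\in J$ satisfy $(Q_Be_i)_j\neq0$. Then
$B'=B\triangle\{i,j\}$ is a base of $\cS$, and $J'=J\triangle\{i,j\}$ is a
base of $\cS^\perp$. Since $K(\cS^\perp)=K$,
\[
\|P_{B'}x\|\ge\|x\|/K=\|P_Bx\|,\qquad\|P_{J'}w\|\ge\|w\|/K=\|P_Jw\|.
\]
Thus $|x_j|\ge|x_i|$ and $|w_i|\ge|w_j|$, so $i\in Z$ if and only if
$j\in Z$. It follows that each vector $Q_Be_i$, $i\in B$, is supported in
$Z$ or in $Z^c$. These vectors span $\cS$, so $P_Z\cS\subseteq\cS$. By
irreducibility, $Z=E$.

For arbitrary $J$, take $C$, $B$ and $y$ as in \eqref{lift}. Then
\[
\|x\|\le\|y\|\le K\|P_Cx\|\le K\|P_{J^c}x\|=\|x\|.
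\]
So $x$ vanishes on $J^c\setminus C$. Also $y=x$, because $y-x\in\cS_J$ is
orthogonal to $x$. Hence $x$ vanishes on $B\setminus C$ and
$\|x\|=K\|P_Bx\|$. By the first part $x$ has full support, and therefore
$J^c=C=B$.
\end{proof}

\begin{teo}\label{equality}
Let $n\ge2$ and let $\cS\subseteq\C^n$ be irreducible. Then
$K(\cS)=\sqrt n$ if and only if $M(\cS)$ is the cycle matroid of a
series-parallel network and $\|Q_B\|=\sqrt n$ for every base $B$.
\end{teo}

\begin{proof}
Sufficiency follows from \eqref{max}. Suppose that $K(\cS)=\sqrt n$, and
keep the notation of the proof of Theorem \ref{finite}. If $\xi\in\cN$ and
$\eta=\Gamma\xi$, equality holds term by term in \eqref{chain}. By Lemma
\ref{support}, whenever $\eta^J\ne0$ the set $J^c$ is a base and $\eta^J$
has full support.

Suppose that $\eta^J=0$ for some $J$ such that $B=J^c$ is a base. Let
$B\triangle\{i,j\}$ be another base, with $i\in B$ and $j\in J$. Put
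$J'=J\triangle\{i,j\}$ and $F=J\cup\{i\}=J'\cup\{j\}$. By \eqref{coord},
$\xi^F_i=0$, so $\xi^F\in\cS_J=\{0\}$. By \eqref{coord} again,
$\eta^{J'}_j=0$, and hence $\eta^{J'}=0$. Since all bases are joined by
exchanges, $\eta=0$, and so $\xi=0$.

Consequently, for every base $B$, the linear functional
$\xi\mapsto(\Gamma\xi)^{B^c}_1$ is injective on $\cN$. By \eqref{index},
$\beta(M(\cS))=1$, and item 2 of Theorem \ref{matroids} applies. Moreover,
if $0\ne\xi\in\cN$, then $x=(\Gamma\xi)^{B^c}$ is a nonzero vector of $\cS$
with $\|x\|=\sqrt n\,\|P_Bx\|$. Thus $\|Q_B\|=\sqrt n$.
\end{proof}

\begin{cor}\label{class}
For $n\ge2$, the irreducible subspaces of $\C^n$ with $K(\cS)=\sqrt n$ are
exactly the subspaces $UW_G\cF_G$, where $G$ is a series-parallel network
with edge set $E$ and $U$ is a diagonal unitary.
\end{cor}

\begin{proof}
Over a given field, the representation of a graphic matroid is unique up
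to row operations and scaling of the columns (Brylawski and Lucas; see
\cite[Section 6.6]{Ox}). So, if $M(\cS)$ is the cycle matroid of $G$, then
$\cS=UW\cF_G$ with $U$ a diagonal unitary and $W\in\cD^+$. The norms
$\|Q_B\|$ do not depend on $U$. Now apply Theorems \ref{equality} and
\ref{nest}.
\end{proof}

We turn to complex weights.

\begin{pro}\label{complex}
For every subspace $\cS\subseteq\C^n$ and every $D\in\cD_\mu$,
\[
\|\PD\|\le K(\cS)\,(1+\mu^2)^{\frac12\lfloor n/2\rfloor}.
\]
\end{pro}

\begin{proof}
We may assume that $0<k=\dim\cS<n$. A projection $X\ne0,1$ satisfies
$\|X\|=\|1-X\|$. By \eqref{dual} we may therefore replace $\cS$ by
$\cS^\perp$ if necessary, and assume that $k\le n/2$. Both sides of the
identity in Theorem \ref{bt} are polynomials in the entries of $D$, so it
holds for $D\in\cD_\mu$. Hence
\[
|\det(A^*DA)|\,\|\PD\|\le K(\cS)\det(A^*|D|A).
\]
If $X$ is positive definite and $Y$ is selfadjoint, then
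$|\det(X+iY)|\ge\det X$, as one sees by diagonalizing
$X^{-1/2}YX^{-1/2}$. Therefore
\[
|\det(A^*DA)|\ge\det\big(A^*(\mathrm{Re}\,D)A\big)
\ge(1+\mu^2)^{-k/2}\det(A^*|D|A).\qedhere
\]
\end{proof}

\begin{rem}\label{fan}
The exponent in Proposition \ref{complex} cannot be lowered for odd $n$,
even when $K(\cS)^2=n$. Let $n=2k-1\ge3$ and
\[
\cF=\{(v_1,\dots,v_k,\,v_2-v_1,\dots,v_k-v_{k-1}):v\in\C^k\}.
\]
This is $\cF_G$ for the fan graph $G$, which is a series-parallel network.
Put $z=1+i\mu$. Let $D$ have the weight $1$ at $v_1$, the weight
$\varepsilon^l\bar z$ at $v_{l+1}$, and the weight $\varepsilon^lz$ at
$v_{l+1}-v_l$, for $1\le l<k$. Divide the $(l+1)$-th normal equation for
$P_{D,\cF}e_1$ by $\varepsilon^l$. As $\varepsilon\to0^+$, these equations
tend to the nonsingular system $v_1=1$, $2v_{l+1}=zv_l$. Hence
\[
\sup_{D\in\cD_\mu}|\langle P_{D,\cF}e_1,e_k\rangle|\ge|z/2|^{k-1},
\]
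and by symmetry the same holds with $e_1$ and $e_k$ interchanged. For
$W=W_G$ we have $P_{D,W\cF}=WP_{W^2D,\cF}W^{-1}$, and conjugation by $W$
multiplies these two entries by reciprocal factors. So $\cS=W\cF$
satisfies $K(\cS)^2=n$ and
\[
\sup_{D\in\cD_\mu}\|\PD\|\ge\Big(\frac{1+\mu^2}{4}\Big)^{\frac12\lfloor n/2\rfloor}.
\]
\end{rem}

\section{Block structure of compatible subspaces}

\subsection*{Notation and main theorem}

From now on $E=\N$, and we abbreviate $\cS_n=\cS_{\{1,\dots,n\}}$. For an
operator $X$ and $1\le p\le\infty$, let $\|X\|_{p\to p}$ be the supremum of
$\|Xx\|_{\ell^p}/\|x\|_{\ell^p}$ over all finitely supported $x\ne0$. In
the following theorem, the equivalence of conditions 1 and 2 and the
identity $K=\sup_D\|\PD\|$ are Theorem \ref{acrs}.

\begin{teo}\label{main}
For a closed subspace $\cS\ne\{0\}$ of $\cH$, the following are equivalent:
\begin{description}
\item[1.] $\cS$ is $\cB$-compatible;
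\item[2.] $\sup_{D\in\cD^+}\|\PD\|<\infty$;
\item[3.] the blocks $I$ of $\cS$ are finite and of bounded size, and there
is $\delta>0$ such that each nonzero $\cS_I$ is the range of a matrix with
orthonormal columns whose nonzero maximal minors have modulus at least $\delta$;
\item[4.] $\sup_{D\in\cD_\mu}\|\PD\|_{p\to p}<\infty$ for every $\mu\ge0$
and every $1\le p\le\infty$;
\item[5.] $\sup_{D\in\cD^+}\sup_{j\in\N}\big(\|\PD\,e_j\|+\|\PD^*e_j\|\big)<\infty$.
\end{description}
If they hold and $K=K(\cS)=\sup_{D\in\cD^+}\|\PD\|$, then
\begin{equation}\label{size}
|I|\le K^2\qquad\text{for every block $I$ of $\cS$},
\end{equation}
and
\begin{equation}\label{lp}
\sup_{D\in\cD_\mu}\|\PD\|_{p\to p}\le
K^{1+|1-2/p|}\,(1+\mu^2)^{\frac12\lfloor K^2/2\rfloor}.
\end{equation}
Moreover, with closures in the operator norm,
\begin{equation}\label{hull}
\overline{\mathrm{co}}\,\{\PD:D\in\cD^+\}
=\overline{\mathrm{co}}\,\{Q_B:B\text{ is a base of }\cS\}.
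\end{equation}
\end{teo}

The proof is contained in the next four propositions. The first one gives
\eqref{size}, on which the others depend.

\begin{pro}\label{blocks}
If $K=K(\cS)<\infty$, then every block of $\cS$ has at most $K^2$ elements.
\end{pro}

\begin{proof}
By \eqref{dist}, $d(x,\cS_n)^2\le K^2\sum_{j>n}|x_j|^2\to0$ for every
$x\in\cS$. So $P_{\cS_n}\to P_\cS$ strongly, a fact already proved in
\cite{ACRS}. Each block $I$ of $\cS_n$ is a singleton or is contained in
$\{1,\dots,n\}$. In the second case $(\cS_n)_I=\cS_I$ is irreducible in
$\cH_I$, and Theorem \ref{finite} and \eqref{mono} give
$|I|\le K(\cS_I)^2\le K^2$.

Suppose that a block of $\cS$ has more than $K^2$ elements. Then the graph
of $\cS$ contains a finite tree with more than $K^2$ vertices. Its edges
correspond to finitely many nonzero entries of $P_\cS$. For large $n$, the
same entries of $P_{\cS_n}$ are nonzero. So the tree lies in one block of
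$\cS_n$, which is impossible.
\end{proof}

\begin{pro}\label{convex}
Let $K=K(\cS)<\infty$. If $B_I\subseteq I$ is a base of $\cS_I$ for each
block $I$, then $\bigcup_IB_I$ is a base of $\cS$. For every $D\in\cD^+$
and $m\in\N$ there are bases $B_1,\dots,B_m$ of $\cS$ such that
\[
\Big\|\PD-\frac1m\sum_{l=1}^mQ_{B_l}\Big\|\le\frac{K^2}{\sqrt m}.
\]
Moreover, \eqref{hull} holds.
\end{pro}

\begin{proof}
Since $\|Q_{B_I}\|\le K$, the operator $\bigoplus_IQ_{B_I}$ is a bounded
projection onto $\cS$. Its nullspace is $\cH_{B^c}$, where
$B=\bigcup_IB_I$. This proves the first claim.

For the second one we use Maurey's sampling argument in each block $I$. By
Theorem \ref{bt}, $P_{D_I,\cS_I}$ is the expectation of $Q_B$ for a random
base $B$ of $\cS_I$. By Proposition \ref{blocks}, the Hilbert--Schmidt
norms satisfy $\|Q_B\|_{HS}^2\le|I|K^2\le K^4$. For independent copies
$B_{I,1},\dots,B_{I,m}$ of $B$ we get
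\[
\mathbb E\,\Big\|P_{D_I,\cS_I}-\frac1m\sum_lQ_{B_{I,l}}\Big\|_{HS}^2\le\frac{K^4}m .
\]
In each block fix an outcome which satisfies this bound, put
$B_l=\bigcup_IB_{I,l}$, and use \eqref{sum}.

This gives one inclusion in \eqref{hull}. For the other one, let $B$ be a
base. Then $P_\cS P_B|_\cS$ is invertible, and
$Q_B=(P_\cS P_B|_\cS)^{-1}P_\cS P_B$ is the norm limit of
$P_{P_B+\varepsilon1,\,\cS}$ as $\varepsilon\to0^+$.
\end{proof}

\subsection*{Further characterizations of compatibility}

\begin{pro}\label{equiv}
Conditions 1, 3 and 4 of Theorem \ref{main} are equivalent, and they imply
\eqref{lp}.
\end{pro}

\begin{proof}
Let $I$ be a finite block, and let $A$ be a matrix with $k\ge1$
orthonormal columns and range $\cS_I$. The nonzero maximal minors of $A$
are the numbers $\det A_B$, where $B$ is a base of $\cS_I$, and
$\|Q_B\|=\|A_B^{-1}\|$. The singular values of $A_B$ are at most $1$, so
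\[
\|Q_B\|^{-k}\le|\det A_B|\le\|Q_B\|^{-1}.
\]
By Proposition \ref{blocks}, condition 1 implies condition 3 with
$\delta=K^{-K^2}$. Conversely, condition 3 gives $K(\cS)\le1/\delta$, by
\eqref{max} and \eqref{sum}.

An $n\times n$ matrix $X$ satisfies $\|X\|_{p\to p}\le n^{|1/2-1/p|}\|X\|$.
Under condition 1, we apply this inequality and Proposition \ref{complex}
to each block, with $n\le K^2$. By \eqref{sum} we obtain \eqref{lp}, and
hence condition 4. Finally, condition 4 contains condition 2, which
implies condition 1 by Theorem \ref{acrs}.
\end{proof}

Condition 2 clearly implies condition 5. The next result completes the
proof of Theorem \ref{main}.

\begin{pro}\label{testing}
Suppose that the supremum in condition 5 is finite, and denote it by
$L-1$. Then $K(\cS)\le L^3$.
\end{pro}

\begin{proof}
By \eqref{dual}, both $\|\PD\,e_j\|$ and $\|P_{D,\cS^\perp}e_j\|$ are at
most $L$, for all $D\in\cD^+$ and $j\in\N$.

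\smallskip\noindent\emph{Step 1. If $x\in\cS_J$ and $x_j=1$, there is
$y\in\cS_J$ with $y_j=1$ and $\|y\|\le L$. The same holds for $\cS^\perp$.}

Let $D$ have the entries $\varepsilon>0$ on $J\setminus\{j\}$ and $1$
elsewhere, and put $y^\varepsilon=\PD\,e_j$. Then $\|y^\varepsilon\|\le L$ and
\[
|y^\varepsilon_j-1|^2+\|P_{J^c}y^\varepsilon\|^2
\le\|D^{1/2}(y^\varepsilon-e_j)\|^2\le\|D^{1/2}(x-e_j)\|^2\le\varepsilon\|x\|^2 .
\]
Take for $y$ a weak limit point of $y^\varepsilon$ as $\varepsilon\to0$.
The proof for $\cS^\perp$ is identical.

\smallskip\noindent\emph{Step 2. $K(\cS_n)\le L^3$ for every $n$.}

Let $F=\{1,\dots,n\}$ and regard $\cS_n$ as a subspace of $\cH_F$. If
$0\ne g\in\cS_n$ has minimal support $C$, then $\cS_C=\C g$. By Step 1,
\begin{equation}\label{circuit}
\|g\|\le L|g_j|\qquad(j\in C).
\end{equation}
Squaring and summing over $C$ gives $|C|\le L^2$.

Next, $\cH_F\ominus\cS_n=P_F\cS^\perp$. Let $h\ne0$ have minimal support
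$C$ in this space, and let $j\in C$. Step 1, applied to $\cS^\perp$ and
$J=C\cup F^c$, gives $y\in\cS^\perp$ such that $y_j=1$, $\|y\|\le L$ and
$P_Fy$ is supported in $C$. By minimality, $P_Fy=h/h_j$. So
$\|h\|\le L|h_j|$, and again $|C|\le L^2$.

Thus all circuits and cocircuits of $M(\cS_n)$ have at most $L^2$
elements. By item 3 of Theorem \ref{matroids}, each block $I$ of $\cS_n$
has at most $L^4$ elements. If $B$ is a base of $\cS_I$, the nonzero
columns $Q_Be_i$, $i\in B$, have minimal support and $i$-th coordinate $1$.
By \eqref{circuit}, $\|Q_B\|\le L|I|^{1/2}\le L^3$. Now use \eqref{max} and
\eqref{sum}.

\smallskip\noindent\emph{Step 3. The closure $\cT$ of $\bigcup_n\cS_n$
satisfies $K(\cT)\le L^3$ and $\cT=\cS$.}

By Step 2, $d(x,\cT_J)\le L^3\|P_{J^c}x\|$ for all $J$ and all
$x\in\bigcup_n\cS_n$. By continuity, $K(\cT)\le L^3$. So $\cT$ has a base
$B$, by Proposition \ref{convex}. Let $Q_B$ be the corresponding
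projection onto $\cT$.

Suppose that $u\in\cS\setminus\cT$. Then $x=u-Q_Bu$ is a nonzero vector of
$\cS_{B^c}$, and we may assume that $x_j=1$ for some $j\in B^c$. For
$n\ge j$ put $F=B^c\cap\{1,\dots,n\}$. Since
$\cS_F\subseteq\cT_{B^c}=\{0\}$, we have $P_F\cS^\perp=\cH_F$. So there is
$w\in\cS^\perp$ with $P_Fw=e_j$. By Step 1 with $J=\{j\}\cup F^c$, we can
choose it with $\|w\|\le L$. As $\langle x,w\rangle=0$,
\[
1=\Big|\sum_{i>n}x_i\overline{w_i}\Big|\le L\Big(\sum_{i>n}|x_i|^2\Big)^{1/2}.
\]
This is false for large $n$. Hence $\cT=\cS$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Direct sums of copies of Example \ref{sharp} give equality in
\eqref{size}. If $|I|=K^2\ge2$, then $K(\cS_I)^2=|I|$, so $\cS_I$ is one of
the subspaces in Corollary \ref{class}.
\item For $\mu=0$ and $1\le p\le2$, the span of $e_1+\dots+e_n$ gives
equality in \eqref{lp}, since there $K^2=n$ and $\|Q_B\|_{p\to p}=n^{1/p}$.
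By Remark \ref{fan}, exponential growth in $K^2$ is unavoidable in
\eqref{lp} when $\mu>\sqrt3$.
\item Both terms are needed in condition 5. Let $\cS$ be the direct sum,
over $n\ge2$, of the hyperplanes $(1,\dots,1)^\perp\subseteq\C^n$. Its
blocks have unbounded size, so it is not compatible. In each block,
$Q_Be_j$ is $0$ or of the form $e_j-e_l$, so $\|\PD\,e_j\|\le\sqrt2$ by
Theorem \ref{bt}. By \eqref{dual}, the subspace $\cS^\perp$ shows that the
second term alone does not suffice either.
\end{enumerate}
\end{rem}

\section{An application to the structure of Riesz frames}

A sequence $\{f_n\}_{n\in\N}$ in a Hilbert space $\mathcal K$ is a
\emph{frame} with bounds $a,b>0$ if
\[
a\|f\|^2\le\sum_n|\langle f,f_n\rangle|^2\le b\|f\|^2\qquad(f\in\mathcal K).
\]
Its synthesis operator $T:\cH\to\mathcal K$, $Te_n=f_n$, is bounded and
onto. Following Christensen \cite{Ch}, the sequence is a \emph{Riesz frame}
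with bounds $a,b$ if every subfamily is a frame for its closed span with
these bounds. The next theorem refines Casazza's description \cite{Ca},
and reduces Riesz frames to finite frames of bounded size.

\begin{teo}\label{frames}
A frame $\{f_n\}_{n\in\N}$ is a Riesz frame if and only if there are a
partition of $\N$ into finite sets $I$ of bounded size, an invertible
operator $G$ on $\mathcal K$ and a number $\alpha>0$ such that
\begin{enumerate}
\item the subspaces $\mathrm{span}\{Gf_n:n\in I\}$ are mutually orthogonal;
\item $\|\sum_{n\in C}c_nf_n\|^2\ge\alpha\sum_{n\in C}|c_n|^2$ for all
scalars $c_n$, whenever $C$ is contained in some $I$ and $\{f_n\}_{n\in C}$
is linearly independent.
\end{enumerate}
For a Riesz frame with bounds $a,b$, one can take $G=(TT^*)^{-1/2}$,
$\alpha=a$ and
\[
|I|\le b/a\qquad\text{for every }I.
\]
\end{teo}

\begin{proof}
Let $\{f_n\}$ be a Riesz frame with bounds $a,b$, and put
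$\cS=R(T^*)=N(T)^\perp$. We first check that $K(\cS)^2\le b/a$, an estimate
implicit in \cite{ACRS}. Given $x=T^*f$ and $J\subseteq\N$, let $g$ be the
orthogonal projection of $f$ onto the closed span of $\{f_n\}_{n\in J^c}$.
Then $T^*(f-g)\in\cS_J$, so
\[
d(x,\cS_J)^2\le\|T^*g\|^2\le b\|g\|^2
\le\frac ba\sum_{n\in J^c}|\langle g,f_n\rangle|^2=\frac ba\,\|P_{J^c}x\|^2 .
\]
By Proposition \ref{blocks}, the blocks of $\cS$ have at most $b/a$
elements. With $G=(TT^*)^{-1/2}$ we have $P_\cS=T^*G^2T$, that is,
$\langle P_\cS e_i,e_j\rangle=\langle Gf_i,Gf_j\rangle$. This proves item 1
for the partition into blocks. For a finite independent family, the best
constant in item 2 and the best lower frame bound both equal the least
eigenvalue of the Gram matrix. So item 2 holds with $\alpha=a$.

Conversely, suppose that items 1 and 2 hold. Every subfamily of $\{Gf_n\}$
is a union of mutually orthogonal finite families. Each of these contains
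a basis of its span with lower frame bound $\alpha\|G^{-1}\|^{-2}$. Hence
the subfamily has this lower frame bound, and it has the upper bound
$\|GT\|^2$. Thus $\{Gf_n\}$ is a Riesz frame, and so is its image under
$G^{-1}$.
\end{proof}

\begin{cor}
Let $\{f_n\}$ be a Parseval frame, i.e.\ $TT^*=1$, which is a Riesz frame
with lower bound $a$. Then it is the union of mutually orthogonal finite
families, each of which has at most $1/a$ vectors and is a Parseval frame
for its span.
\end{cor}

\begin{rem}
The bound $b/a$ is optimal. An orthonormal basis in which each vector is
repeated $N$ times is a Riesz frame with $a=1$ and $b=N$, and item 1 of
Theorem \ref{frames} forces the $N$ copies of a vector into the same set $I$.
\end{rem}

\end{document}
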